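\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}
\title[Hyperpolygons and PHBs: a direct proof]{Hyperpolygons and parabolic
Higgs bundles: a direct proof of the isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Godinho and Mandini that identifies the
hyperpolygon space $X(\alpha)$ with a moduli space of rank-$2$, holomorphically
trivial parabolic Higgs bundles over $\C\P^1$. The proof starts from the moment
map equations and uses partial fractions and one convex function. When stability
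is tested on subbundles of degree zero, as in the original argument, we obtain
the isomorphism for all generic weights. When it is tested on all subbundles, the
two varieties are isomorphic if and only if $\sum\alpha_i<2$. As an application,
we exhibit the Mukai transformation of $X(\alpha)$ across a wall in a single
explicit chart.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two families of manifolds and the isomorphism between them
found by Godinho and Mandini \cite[Theorem 3.1]{GM}. Our purpose is to prove that
isomorphism directly from the definitions. We first recall the two families and
what is known about their relation.

The hyperpolygon space $X(\alpha)$, where $\alpha\in\R^n_+$, was introduced by
Konno \cite{Ko}. It is the hyperk\"ahler quiver variety \cite{N} of a star-shaped
quiver, and it contains the space of polygons in $\R^3$ with side lengths
$\alpha_i$. Its points are represented by $n$ column vectors $q_i$ and $n$ row
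vectors $p_i$ which solve a complex and a real moment map equation.

On the other side are the parabolic Higgs bundles (PHBs) of Simpson \cite{S},
whose moduli spaces were constructed by Yokogawa \cite{Y}. Over $\C\P^1$ with $n$
marked points $x_i$ and weights $\beta_1(x_i)<\beta_2(x_i)$, the stable rank-$2$
PHBs with trivial underlying bundle form a variety $\cH(\beta)$. The theorem of
Godinho and Mandini states that, for generic $\alpha=\beta_2-\beta_1$, taking the
lines $\C q_i$ as flags and the matrices $q_ip_i$ as residues gives an
isomorphism
\begin{equation}\label{eq:intro}
X(\alpha)\cong\cH(\beta).
\end{equation}

This statement needs a qualification. In \cite{GM} stability is tested only on
subbundles of degree zero, and for large weights a subbundle of negative degree
can destabilize. Fredrickson and Yae \cite[Section 2.3]{FY} corrected the
statement by adding the hypothesis $\sum\alpha_i<2$, and showed that the
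construction needs it in order to preserve stability. We prove both readings of
\eqref{eq:intro}: for all generic weights with the stability test of \cite{GM},
and for $\sum\alpha_i<2$ with the usual test. With the usual test and
$\sum\alpha_i\geq2$, we show that no isomorphism of varieties exists, so the
range cannot be enlarged.

The proofs closest to ours are those of \cite{GM} and \cite{FY}. The
corresponding family of PHBs was constructed by Biswas, Florentino, Godinho and
Mandini \cite{BFGM}; see also \cite{HHM}. Higher rank is treated by Fisher and
Rayan \cite{FR}, by Yae \cite{Yae} and by Wen \cite{W}, who compares two GIT
quotients for small weights. In \cite{GM,FY} the hyperk\"ahler quotient is first
replaced by a GIT quotient. This rests on the Kempf--Ness theorem, on the
stability theory of quiver varieties \cite{Ki,N}, and on Konno's translation of
that theory into straight and short sets. The resulting condition is then compared
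with parabolic stability. In \cite{GM} the map and its inverse are moreover
constructed separately, the inverse case by case in coordinates, and each is
checked to be well defined and to preserve stability.

We replace this chain by three observations. First, a solution of the complex
equation is a PHB written in a frame, so there is no inverse to construct. Second,
a nilpotent matrix preserves a line only if it kills it, so the invariant constant
subbundles are the lines killed by all the $p_i$. Third, the real equation is the
critical point equation of an explicit convex function on hyperbolic $3$-space,
whose finite slopes at infinity are exactly the numbers that stability requires to
be positive. The third observation is Proposition~\ref{prop:real}. It reproves
Konno's criterion, and a reader who takes that criterion for granted, as in
\cite{GM,FY}, may skip its proof. The argument works in families, and so gives an
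isomorphism without any deformation theory.

The map \eqref{eq:intro} is that of \cite{GM}, and the bound $\sum\alpha_i<2$ is
that of \cite{FY}. The use of frames to pass from parabolic bundles to quivers is
familiar from \cite{So,W}. Our convex function is the Kempf--Ness function
\cite{KN} with the torus variables eliminated. For $p=0$ it is the averaged
Busemann function associated with the conformal barycenter of \cite{DE}, and we
study it as is done for polygons in \cite{KMT,KLM}.

The note is arranged as follows. Section~\ref{sec:prel} defines the two spaces and
solves the real moment map equation. Section~\ref{sec:iso} proves the isomorphism
and determines its range of validity. Section~\ref{sec:wall} gives a short proof
of the wall-crossing theorem that is derived from it in \cite{GM}.

\section{Preliminaries}\label{sec:prel}

Throughout, $n\geq3$. For $\alpha\in\R_+^n$ and $S\subset\{1,\dots,n\}$ put
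$$
\varepsilon_S(\alpha):=\sum_{i\in S}\alpha_i-\sum_{i\notin S}\alpha_i .
$$
We always assume that $\alpha$ is \emph{generic}, meaning that none of these
numbers is zero. The set $S$ is \emph{short} if $\varepsilon_S(\alpha)<0$ and
\emph{long} otherwise.

\subsection{Hyperpolygon spaces}

Let $q_1,\dots,q_n$ be column vectors and $p_1,\dots,p_n$ row vectors in $\C^2$.
The group $G:=GL(2,\C)\times(\C^*)^n$ acts by
$$
(g,e)\cdot(p_i,q_i)=(e_i\,p_i\,g^{-1},\;g\,q_i\,e_i^{-1}).
$$
The diagonal $\C^*$ acts trivially, so we may always take $g\in SL(2,\C)$. Let $P$
be the set of $(p,q)$, with all $q_i\neq0$, that solve the complex moment map
equations
\begin{equation}\label{eq:complex}
p_iq_i=0\quad(1\le i\le n),\qquad \sum_{i=1}^n q_ip_i=0 .
\end{equation}
Let $Z\subset P$ be defined by the real moment map equations
\begin{equation}\label{eq:real}
|q_i|^2-|p_i|^2=2\alpha_i\quad(1\le i\le n),\qquad
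\sum_{i=1}^n(q_iq_i^*-p_i^*p_i)_0=0,
\end{equation}
where the subscript $0$ denotes the trace-free part. (These equations force
$q_i\ne0$ in any case.) The \emph{hyperpolygon space} is the hyperk\"ahler quotient
$$
X(\alpha):=Z/K,\qquad K:=\big(U(2)\times U(1)^n\big)/U(1).
$$
The action of $K$ on $Z$ is free \cite{Ko}. As for any such quotient \cite{HKLR},
the complex structure of $X(\alpha)$ is the one for which the $G$-invariant
projection
$$
\pi:G\cdot Z\longrightarrow X(\alpha),
$$
defined on a smooth open subset of $P$, is a holomorphic submersion. The algebraic
structure is the one for which $\pi$ is a geometric quotient \cite{Ki,N}. All we
need from this is that $\pi$ is a morphism through which $G$-invariant morphisms
factor uniquely. This holds in both categories, and Theorem~\ref{thm:main} may be
read in either.

We now determine $G\cdot Z$. For $(p,q)\in P$ and a line $\ell\subset\C^2$ write
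$$
\ker p:=\bigcap_i\ker p_i,\qquad S(\ell):=\{i\mid q_i\in\ell\}.
$$
Call $(p,q)$ \emph{$\alpha$-stable} if
\begin{equation}\label{eq:stable}
\varepsilon_{S(\ell)}(\alpha)<0\quad\text{for every line }\ell\subset\ker p,
\end{equation}
and let $P^{st}$ be the set of such points. Since $p_iq_i=0$ and $q_i\neq0$, there
are unique scalars $t_i$ with
\begin{equation}\label{eq:t}
p_i=t_i\det(q_i,\,\cdot\,).
\end{equation}
Hence $\ell\subset\ker p$ if and only if $t_j=0$ for all $j\notin S(\ell)$. In this
form \eqref{eq:stable} is Konno's condition, and the following statement is due
to him \cite{Ko}.

\begin{proposition}\label{prop:real}
The $G$-orbit of $(p,q)\in P$ meets $Z$ if and only if $(p,q)$ is $\alpha$-stable,
and it then meets $Z$ in a single $K$-orbit. Thus $X(\alpha)=P^{st}/G$.
\end{proposition}

\begin{proof}
Since $p_i^*\perp q_i$, we have
$$
(q_iq_i^*-p_i^*p_i)_0=\big(|q_i|^2+|p_i|^2\big)\,\frac{(q_iq_i^*)_0}{|q_i|^2}.
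$$
There is exactly one rescaling by $e_i>0$ after which $|q_i|^2-|p_i|^2=2\alpha_i$.
It preserves $|p_i||q_i|$, and so it turns $|q_i|^2+|p_i|^2$ into
$2\sqrt{\alpha_i^2+|p_i|^2|q_i|^2}$. By \eqref{eq:t},
$|p_ig^{-1}|=|t_i||gq_i|$ for $g\in SL(2,\C)$. Therefore the rescaling of
$(pg^{-1},gq)$ lies in $Z$ if and only if
$$
m(g):=\sum_i\sqrt{\alpha_i^2+|t_i|^2|gq_i|^4}\;
\frac{\big(gq_i\,(gq_i)^*\big)_0}{|gq_i|^2}=0 .
$$
We must show that $m$ has a zero exactly when $(p,q)$ is $\alpha$-stable, and that
its zeros then form one coset $SU(2)g$.

Let $f_i(u)$ be a primitive of $\sqrt{\alpha_i^2+|t_i|^2e^{4u}}$. It is increasing,
convex and real analytic. Put
$$
F(g):=\sum_i f_i\big(\log|gq_i|\big),
$$
a function invariant under left multiplication by $SU(2)$. For a Hermitian matrix
$A$ with eigenvalues $\pm1$ let $\varphi(s):=F(e^{sA}g)$. Then
$\varphi'(0)=\operatorname{Tr}(A\,m(g))$, so $m$ vanishes at any minimum of $F$.
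Moreover,
$$
\log|e^{sA}gq_i|=\tfrac12\log\big(a_ie^{2s}+b_ie^{-2s}\big),\qquad a_i,b_i\geq0,
$$
where $a_i=0$ exactly when $q_i$ lies on the line $\ell:=g^{-1}\ker(A+1)$. These
functions of $s$ are convex, and hence so is $\varphi$. As $s\to+\infty$, the slope
of the $i$-th term of $\varphi$ tends to $-\alpha_i$ if $q_i\in\ell$. If
$q_i\notin\ell$, it tends to $\alpha_i$ when $t_i=0$ and to $+\infty$ when
$t_i\neq0$. Thus
\begin{equation}\label{eq:slope}
\lim_{s\to+\infty}\varphi'(s)=
\begin{cases}
-\varepsilon_{S(\ell)}(\alpha), & \text{if }\ell\subset\ker p,\\
+\infty, & \text{otherwise.}
\end{cases}
\end{equation}
This limit is never zero, because $\alpha$ is generic.

$\bullet$ Suppose that $m(g)=0$. Then $\varphi'$ is nondecreasing and analytic,
vanishes at $0$, and has a nonzero limit, so it is positive for $s>0$. Every line
$\ell$ arises from some $A$, and so \eqref{eq:slope} gives \eqref{eq:stable}. By
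polar decomposition we also get $F>F(g)$ outside $SU(2)g$. This coset is therefore
the set of minima of $F$, and is unique.

$\bullet$ Suppose that $(p,q)$ is $\alpha$-stable. The open sets
$\{A\mid F(e^{sA})>F(1)\}$ increase with $s>0$ by convexity, and by
\eqref{eq:slope} they cover the compact $2$-sphere of all $A$. So they equal this
sphere for large $s$. Hence $F>F(1)$ outside a compact set, and $F$ has a minimum.
\end{proof}

\subsection{Parabolic Higgs bundles}

Fix distinct points $x_1,\dots,x_n\in\C\P^1$, an affine coordinate $z$ in which
they are all finite, and weights $0\leq\beta_1(x_i)<\beta_2(x_i)<1$. Put
$D:=\sum x_i$ and $\alpha_i:=\beta_2(x_i)-\beta_1(x_i)$.

In this note a \emph{PHB} consists of a holomorphically trivial rank-$2$ bundle $E$
over $\C\P^1$, lines $E_{x_i,2}\subset E_{x_i}$, and a Higgs field
$\Phi:E\to E\otimes K_{\C\P^1}(D)$ whose residues $N_i$ satisfy
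\begin{equation}\label{eq:strong}
N_i(E_{x_i})\subset E_{x_i,2},\qquad N_i(E_{x_i,2})=0 .
\end{equation}
The conditions of fixed determinant and trace-free Higgs field hold automatically,
since $\det E$ is trivial and $\operatorname{Tr}\Phi$ is a holomorphic $1$-form on
$\C\P^1$.

For a line subbundle $L\subset E$ let $S_L:=\{i\mid L_{x_i}=E_{x_i,2}\}$. The weight
of $L$ at $x_i$ is $\beta_2(x_i)$ if $i\in S_L$ and $\beta_1(x_i)$ otherwise. So the
parabolic slope of $L$ is less than that of $E$ if and only if
\begin{equation}\label{eq:parstable}
2\deg L+\varepsilon_{S_L}(\alpha)<0 .
\end{equation}
A PHB is \emph{stable} if \eqref{eq:parstable} holds for every $\Phi$-invariant $L$.
We call it \emph{$0$-stable} if \eqref{eq:parstable} holds for every
$\Phi$-invariant $L$ of degree zero; this is the condition checked in \cite{GM}. A
line subbundle $L\subset\cO^2$ is a map $\C\P^1\to\P(\C^2)$ of degree $-\deg L$.
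Hence $\deg L\leq0$, with equality exactly when $L$ is constant.

We write $\cH(\beta)$ and $\cH_0(\beta)$ for the coarse moduli spaces of stable and
of $0$-stable PHBs. The first is an open subset of Yokogawa's moduli space
\cite{Y}. The existence of the second is part of the next theorem.

\section{Hyperpolygons versus Higgs fields on the trivial bundle}\label{sec:iso}

For $(p,q)\in P$ let ${\bf E}_{(p,q)}$ be given by
\begin{equation}\label{eq:map}
E=\cO^2,\qquad E_{x_i,2}=\C q_i,\qquad
\Phi=\sum_{i=1}^n q_ip_i\,\frac{dz}{z-x_i}.
\end{equation}

\begin{Theorem}\label{thm:main}
Let $\alpha=\beta_2-\beta_1$ be generic. Then $(p,q)\mapsto{\bf E}_{(p,q)}$ induces
an isomorphism $\mathcal I:X(\alpha)\to\cH_0(\beta)$. If $\sum\alpha_i<2$, then
$\cH_0(\beta)=\cH(\beta)$, and so $X(\alpha)\cong\cH(\beta)$.
\end{Theorem}

\begin{proof}
$\bullet$ \emph{Points.} By a frame of a PHB we mean a trivialization of $E$
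together with a generator $q_i$ of each line $E_{x_i,2}$. In a frame, partial
fractions give $\Phi=\sum N_i\,dz/(z-x_i)$, and regularity at $\infty$ means that
$\sum N_i=0$. The first condition in \eqref{eq:strong} says that $N_i=q_ip_i$ for a
unique row vector $p_i$, and the second then says that $p_iq_i=0$. So
\eqref{eq:map} identifies $P$ with the set of framed PHBs. Changing the frame is
the action of $G$. Hence isomorphism classes of PHBs are $G$-orbits in $P$.

$\bullet$ \emph{Stability.} A constant subbundle with fiber $\ell$ is
$\Phi$-invariant if and only if every $q_ip_i$ preserves $\ell$. These matrices are
nilpotent, so this means that they kill $\ell$, that is, $\ell\subset\ker p$. Thus
$0$-stability is precisely \eqref{eq:stable}. By Proposition~\ref{prop:real}, the
points of $X(\alpha)$ are the isomorphism classes of $0$-stable PHBs. If
$\sum\alpha_i<2$, then $0$-stable and stable mean the same, because any nonconstant
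$L$ has
$$
2\deg L+\varepsilon_{S_L}(\alpha)\leq-2+\sum\alpha_i<0 .
$$

$\bullet$ \emph{Families.} Take a family of $0$-stable PHBs with base $T$. Since
$H^1(\C\P^1,\cO^2)=0$, the base change theorem shows that a basis of sections of one
member extends to the nearby members. So the family has a frame locally on $T$.
The first step, read with coefficients in $\cO_T$, shows that the family is locally
the pull-back of \eqref{eq:map} by a morphism to $P^{st}$, unique up to a
$G$-valued function. The composites of these morphisms with $\pi$ glue to a
morphism $T\to X(\alpha)$. Now take any rule that assigns to families morphisms
$T\to Y$, compatibly with isomorphism and pull-back. It is determined by its value
on \eqref{eq:map}, which is a $G$-invariant morphism $P^{st}\to Y$ and so factors
uniquely through $\pi$. This is the defining property of the coarse moduli space.
\end{proof}

\begin{Remark}
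The field $\Phi$ in \eqref{eq:map} is linear in $p$. Hence $\mathcal I$ carries the
circle action $[p,q]\mapsto[\lambda p,q]$ to the action
$(E,\Phi)\mapsto(E,\lambda\Phi)$, and the polygon space $\{p=0\}$ to the locus
$\{\Phi=0\}$. Also, $P^{st}$ does not change when $\alpha$ is multiplied by a
positive number. So every hyperpolygon space is isomorphic to some $\cH(\beta)$.
\end{Remark}

We now turn to the remaining weights. The destabilizing subbundle used below
appears in \cite[Remark 2.3.2]{FY} and, for $n=4$, in \cite[Example 2.6]{W}.

\begin{proposition}\label{prop:sharp}
If $\sum\alpha_i\geq2$, then $\mathcal I^{-1}$ identifies $\cH(\beta)$ with a proper
open subvariety of $X(\alpha)$, and the varieties $\cH(\beta)$ and $X(\alpha)$ are
not isomorphic.
\end{proposition}

\begin{proof}
Stability is an open condition in families \cite{Y} and implies $0$-stability. The
preceding proof, restricted to the stable locus, identifies $\cH(\beta)$ with an
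open subvariety of $X(\alpha)$.

Take $p=0$ and $q_i=(1,x_i)^t$. Each $S(\ell)$ has at most one element, and
$\varepsilon_{\{i\}}(\alpha)=2\alpha_i-\sum_j\alpha_j<0$ since $\alpha_i<1$. So
$(p,q)$ is $\alpha$-stable. The subbundle $L$ spanned by $(1,z)^t$ has degree $-1$
and $S_L=\{1,\dots,n\}$, so it violates \eqref{eq:parstable}. Hence the open
subvariety is proper.

An isomorphism $X(\alpha)\cong\cH(\beta)$ would now give an injective morphism
$X(\alpha)\to X(\alpha)$ which is not onto. This contradicts the Ax--Grothendieck
theorem \cite{A}, by which every injective endomorphism of a complex algebraic
variety is surjective.
\end{proof}

\begin{example}
Let $n=3$, $\beta_1(x_i)=1/8$ and $\beta_2(x_i)=7/8$. If two of the $q_i$ lie on a
line $\ell$, then \eqref{eq:complex} gives $\ell\subset\ker p$, and $S(\ell)$ is
long. So at an $\alpha$-stable point the three lines $\C q_i$ are distinct.
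Applying $\sum q_ip_i=0$ to each $q_j$ then gives $p=0$. Thus $X(\alpha)$ is a
point, while $\cH(\beta)$ is empty by Proposition~\ref{prop:sharp}.
\end{example}

\section{Wall crossing}\label{sec:wall}

Let $n\geq4$, and let $\alpha^-$ and $\alpha^+$ lie in adjacent chambers. This means
that they have the same short sets, except that one set $S$ is short only for
$\alpha^-$ and its complement $S^c$ is short only for $\alpha^+$. Put
$X^\pm:=X(\alpha^\pm)$ and
$$
U^-:=\{[p,q]\in X^-\mid \text{the $q_i$, $i\in S$, are proportional and }
p_j=0\text{ for }j\in S^c\}.
$$
Define $U^+\subset X^+$ by exchanging $S$ and $S^c$. These sets are components of
the cores of $X^\pm$.

Godinho and Mandini \cite[Section 4]{GM} obtain the next theorem from their
isomorphism by adapting Thaddeus' study \cite{T} of the variation of moduli of PHBs.
Another proof, from the \'etale local structure of quiver varieties, is given in
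\cite{BCRSW}. With \eqref{eq:stable} and \eqref{eq:t}, one chart suffices.

\begin{Theorem}
The subvarieties $U^\pm$ are isomorphic to $\C\P^{n-3}$, and $X^+$ is obtained from
$X^-$ by Mukai's elementary transformation \cite{Mu} along $U^-$. That is, the blow
ups of $X^\pm$ along $U^\pm$ coincide, and the exceptional divisor is the flag
variety $\P(T^*\C\P^{n-3})$ with its two projections.
\end{Theorem}

\begin{proof}
Proper subsets of $S$ and of $S^c$ are short for both $\alpha^-$ and $\alpha^+$. In
particular, $S$ is a maximal short set for $\alpha^-$. So a point of $X^-$ lies in
$U^-$ if and only if $S(\ell)=S$ for some $\ell\subset\ker p$, that is, if and only
if it is not $\alpha^+$-stable. The symmetric statement holds for $U^+$. Hence
$X^-\setminus U^-=X^+\setminus U^+$, and both $U^\pm$ are represented in the
invariant open set
$$
\Omega:=\{(p,q)\in P\mid \det(q_i,q_j)\neq0\text{ for all }i\in S,\ j\in S^c\}.
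$$

Assume that $1\in S$ and $n\in S^c$, and let $i$ range over $S$ and $j$ over $S^c$.
On $\Omega$, taking $q_1,q_n$ as a basis and rescaling gives
$$
q_i=(1,y_i)^t,\qquad q_j=(y_j,1)^t,\qquad y_1=y_n=0,\qquad y_iy_j\neq1 .
$$
By \eqref{eq:t}, the equations \eqref{eq:complex} become
$$
\sum_it_i+\sum_jt_jy_j^2=0,\qquad \sum_it_iy_i^2+\sum_jt_j=0,\qquad
\sum_{k=2}^{n-1}t_ky_k=0 .
$$
The first two only determine $t_1$ and $t_n$. Define $\xi,\eta\in\C^{n-2}$, indexed
by $2\leq k\leq n-1$, by $(\xi_k,\eta_k):=(t_k,y_k)$ for $k\in S$ and
$(\xi_k,\eta_k):=(y_k,t_k)$ for $k\in S^c$. The third equation is
$\xi\cdot\eta=0$. What remains of the group is $\C^*$, acting through
$g=\operatorname{diag}(1,\lambda)$ by
$(\xi,\eta)\mapsto(\lambda^{-1}\xi,\lambda\eta)$.

On $\Omega$ each $S(\ell)$ is contained in $S$ or in $S^c$. So a point of $\Omega$
fails to be $\alpha^-$-stable exactly when $S(\ell)=S^c$ for some
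$\ell\subset\ker p$. This says that all $y_j$ and all $t_i$ vanish, that is,
$\xi=0$. Likewise, it fails to be $\alpha^+$-stable exactly when $\eta=0$. Thus
$\Omega$ defines neighborhoods of $U^-$ in $X^-$ and of $U^+$ in $X^+$, and these
are the open subsets $\{\eta_i\xi_j\neq1\}$ of
$$
\{\xi\neq0,\ \xi\cdot\eta=0\}/\C^*\qquad\text{and}\qquad
\{\eta\neq0,\ \xi\cdot\eta=0\}/\C^* .
$$
The two quotients are the cotangent bundles of $\C\P^{n-3}$ and of its dual, and
$U^\pm$ are their zero sections. Blowing up either zero section gives
$$
\big\{([\xi],[\eta],M)\mid \xi\cdot\eta=0,\ M\in\C\,\xi\otimes\eta\big\},
$$
compatibly with the identification of the complements. The exceptional divisor is
the flag variety $\{M=0\}$.
\end{proof}

\end{document}
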